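\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Use the correlation dimension, unless the data are heavily corrupted}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which generalised dimension~$D_q$ of a multi-fractal is best determined by $N$~independent sample points? I find the smallest error achievable by any estimator, in the local minimax sense and with its exact constant. Near a multiplicative multi-fractal, among measures whose box entropies scale linearly to within~$K$, the error is asymptotically $K\kappa/\log N$. For integer $q\geq2$ the constant is $\kappa=(1-1/q)D_q$. For every other positive order it is the H\"older exponent~$\alpha(q)$. The latter formula also holds for $q\leq0$ if the multi-fractal has no gaps, whereas with gaps these orders cannot be estimated at all. The result extends to general multi-fractals, and to data in which a fraction~$N^{-t}$ of the points is corrupted. For clean data the correlation dimension~$D_2$ is best, with at most half the error of the information dimension~$D_1$. As $t\to0$ the best order tends to one.
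\end{abstract}

\tableofcontents

\section{Introduction}

The generalised dimensions~$D_q$ are the standard summary of a multi-fractal distribution~\cite{HP83,Halsey86}. An experimenter with finitely many points must decide which of them deserve to be reported. Roberts~\cite{Roberts05} examined how~$D_q$ responds when a little mass is placed in the gaps of a Cantor measure, and fitted a two-parameter model~\cite{RC96} to simulated samples. He concluded that orders $q\leq0$ cannot be estimated, that orders $0<q<1$ are sensitive, and that~$D_1$ appears the most reliable. That argument treats one perturbation of one family. It does not say how accurately any positive order can be estimated.

Several other lines of work bear on the question. Smith~\cite{Smith88} and Eckmann \& Ruelle~\cite{ER92} gave heuristic limits for the correlation dimension; the latter observe that a length~$\delta$ is usable only if $N^2\delta^{D_2}$ is large. Theiler~\cite{Theiler88,Theiler90} analysed the systematic and statistical errors of particular estimators of~$D_2$. Pesin~\cite{Pesin93} and Cholaquidis et al.~\cite{CCP24} proved consistency results, and the latter obtained an $O(1/\log N)$ upper bound for the Minkowski dimension of sets with polynomial volume function. Minimax bounds are known for the integer dimension of a smooth manifold~\cite{KRW19} and for a finite-scale version of it~\cite{SJK26}.

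The closest rigorous results concern a single scale. The worst-case sample size for estimating a R\'enyi entropy on a finite alphabet is now known for all positive orders~\cite{JVHW15,WY16,AOST17,Wang26,AK26}. Applied to boxes of side~$\delta$ in $d$~dimensions, it is $\delta^{-\kappa+o(1)}$, with $\kappa=d/q$ for $0<q<1$, $\kappa=d(1-1/q)$ for integer $q\geq2$, and $\kappa=d$ otherwise. For integer orders Obremski \& Skorski~\cite{OS17} replaced the alphabet size by the entropy itself. These results give upper bounds on the error in a dimension. They do not give lower bounds, because a multi-fractal ties together all scales and all orders, and an estimator may exploit those ties.

Section~\ref{s:main} states the main result, Theorem~\ref{t:main}. It gives matching upper and lower bounds for the error in~$D_q$, for every real order and for clean or corrupted data. The constant is read directly from the multi-fractal spectrum and does not involve the embedding dimension. Section~\ref{s:upper} shows that trimmed box counts attain the bound. Section~\ref{s:lower} shows that nothing does better, by constructing measures that obey the scaling law at every scale and every order, yet cannot be told apart. I know of no earlier sharp bound of this kind, even for $D_1$ or~$D_2$. Section~\ref{s:rank} then ranks the dimensions: Roberts' preference for~$D_1$ is reversed for clean data, and recovered in the limit of heavy corruption.

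\section{The spectrum sets the accuracy of each dimension}
\label{s:main}

Fix integers $b\geq2$ and $d\geq1$. Throughout, $\log$ is to base~$b$, and $0^r=0$ for every real~$r$. A \emph{box of level~$n$} is one of the $b^{nd}$ half-open grid cubes of side~$b^{-n}$ in $[0,1)^d$. Identify a point with its sequence of digits in $\{0,\dots,b-1\}^d$, and a box~$v$ with a word of length $|v|=n$. For a probability measure~$\mu$ define
\[
Z_r(\mu,n)=\sum_{|v|=n}\mu(v)^r,\qquad H_r(\mu,n)=\frac{\log Z_r(\mu,n)}{1-r}\,,
\]
with $H_1=-\sum\mu(v)\log\mu(v)$. The entropy~$H_r$ is non-increasing in~$r$, and $D_r(\mu)=\lim_n H_r(\mu,n)/n$.

An error bound needs some control of how this limit is approached. Fix an open interval~$I$ of orders, which may be the whole real line, and fix $0\leq\gamma<1$. Let $\cM(K)$ be the set of measures that obey the \emph{scaling law}
\begin{equation}
|H_r(\mu,n)-nD_r(\mu)|\leq Kn^\gamma\quad\text{for all }n\geq1\text{ and }r\in I.
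\label{e:law}
\end{equation}
The case $\gamma=0$ is the usual power law with a bounded, possibly oscillating, prefactor. The case $\gamma>0$ allows slower convergence. A \emph{cascade}, or multiplicative multi-fractal, has independent and identically distributed digits, and so lies in~$\cM(0)$.

The data are $N$~independent points from~$\mu$, known to infinite precision. An adversary may inspect them and replace \emph{fewer than}~$N^{1-t}$ of them by arbitrary points, where $0<t\leq1$. This is the strong contamination model of robust statistics~\cite{DK23}. Thus $t=1$ means clean data, and small~$t$ means heavy corruption.

To measure the difficulty at a particular multi-fractal~$\mu_0$, consider the nested sets of measures that resemble it at coarse scales,
\[
U_k=\Big\{\mu\in\cM(K):\sum_{|v|=k}|\mu(v)-\mu_0(v)|<1/k\Big\}.
\]
The local minimax error is
\[
R_{N,k}=\inf_{\hat D}\ \sup\ \E\,|\hat D-D_q(\mu)|\,.
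\]
The infimum is over all estimators, and the supremum is over $\mu\in U_k$ and all adversaries.

One device is used in both lower bounds. To \emph{scramble a measure below level~$T$}, attach to each box of level~$T$ its own sequence of independent uniform digits. Add this sequence, modulo~$b$, to the later digits of every point in the box. Scrambling permutes the boxes of each level, so it changes no entropy, and it changes no mass up to level~$T$. Sample points in distinct boxes of level~$T$ acquire independent uniform later digits. In particular, ambiguous expansions almost surely carry no mass, so scrambling any law on digit sequences gives a measure on the cube.

Say that $\mu_0$ has a \emph{gap} if some box has zero mass. I start with Roberts' example~\cite{Roberts05}, put in rigorous form.

\begin{proposition}\label{p:gap}
Let $\mu_0$ be a cascade with a zero weight and at least two positive weights, and let $q\in I$. If $q<0$ then $R_{N,k}=\infty$. If $q=0$ then $R_{N,k}\geq\frac12[d-D_0(\mu_0)]>0$. Both statements hold for all $N$ and~$k$.
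\end{proposition}

\begin{proof}
Let $\mu_0$ have weights~$p_i$, and let $\mu_\epsilon$ be the cascade with weights $(1-\epsilon)p_i+\epsilon b^{-d}$. Given $\delta>0$, take $T\geq k$ so large that $N$~points from~$\mu_0$ occupy distinct boxes of level~$T$ with probability at least $1-\delta$. Scramble both measures below level~$T$. For small~$\epsilon$ both lie in~$U_k$, and the two samples can be coupled to coincide with probability at least $1-2\delta$. Hence $2R_{N,k}\geq(1-2\delta)|D_q(\mu_\epsilon)-D_q(\mu_0)|$. Finally, $D_0(\mu_\epsilon)=d$, and $D_q(\mu_\epsilon)\to\infty$ as $\epsilon\to0$ when $q<0$.
\end{proof}

For cascades this is the only obstruction. The function $\tau_\mu(r)=(r-1)D_r(\mu)$ is concave and non-decreasing, being the limit of $-n^{-1}\log Z_r$. Write $\tau=\tau_{\mu_0}$, and at a point of differentiability put
\[
\alpha=\tau'(q),\qquad f=q\alpha-\tau(q),\qquad c=\alpha-f=\tau(q)-(q-1)\alpha\,.
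\]
Here $(\alpha,f)$ is the point of the multi-fractal spectrum selected by the order~$q$~\cite{Halsey86}, and $0\leq f\leq\alpha$. The boxes that dominate~$Z_q$ have individual mass about~$b^{-n\alpha}$ and total mass about~$b^{-nc}$. Define
\begin{equation}
\kappa=\begin{cases}
\max\Big\{\dfrac ct\,,\ \dfrac{\tau(q)}{q-1+t}\Big\}&\text{if }q\in\{2,3,\dots\},\\[2ex]
\max\Big\{\dfrac ct\,,\ \alpha\Big\}&\text{for all other real }q.
\end{cases}
\label{e:kappa}
\end{equation}
For clean data the two cases reduce to $(1-1/q)D_q$ and~$\alpha$, because $f\geq0$.

\begin{theorem}\label{t:main}
Let $\mu_0\in\cM(K_0)$ and $K>2K_0$, and let $\tau$ be differentiable at $q\in I$. If $q\leq0$, assume that $\mu_0$ has no gaps. Put $K_*=K$ if $\gamma>0$, and $K_*=K-2K_0$ if $\gamma=0$. Then
\begin{align}
\lim_{k\to\infty}\limsup_{N\to\infty}\ (\log N)^{1-\gamma}R_{N,k}&\leq K\kappa^{1-\gamma},
\label{e:upper}\\
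\liminf_{N\to\infty}\ (\log N)^{1-\gamma}R_{N,k}&\geq K_*\kappa^{1-\gamma}\quad\text{for every }k.
\label{e:lower}
\end{align}
The estimators that give~\eqref{e:upper} use no knowledge of $\mu_0$, $K$ or~$\gamma$.
\end{theorem}

The two constants agree for every such~$\mu_0$ when $\gamma>0$, and for every such cascade when $\gamma=0$. In these cases the best possible error is $K(\kappa/\log N)^{1-\gamma}$ to leading order. In the remaining case the bounds differ by the factor $1-2K_0/K$. By concavity, the differentiability assumption excludes at most countably many orders, and it excludes none for a cascade.

\section{Trimmed box counts attain the bound}
\label{s:upper}

The plan is to estimate $H_q(\mu,n)$ at a level~$n$ just short of $\log N/\kappa$, and divide by~$n$. Fix a small tolerance $\eta>0$. Constants in~$O(\eta)$ depend only on $q$ and~$t$. Call a quantity \emph{negligible} if it is $O(N^{-\beta})$ for some $\beta>0$, uniformly over $\mu\in U_k$ and over adversaries.

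\begin{lemma}\label{l:window}
There are $h>0$ and~$k$ such that every $\mu\in U_k$ has the following properties.
\begin{enumerate}
\item $|\tau_\mu(q)-\tau(q)|\leq\eta/2$, and the chords of~$\tau_\mu$ over $[q-h,q]$ and $[q,q+h]$ have slopes within~$\eta/2$ of~$\alpha$.
\item Boxes with mass outside $[b^{-n(\alpha+\eta)},b^{-n(\alpha-\eta)}]$ contribute at most a fraction $b^{-nh\eta/2+O(n^\gamma)}$ of $Z_q(\mu,n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $h$ so that $q\pm h\in I$, so that $q-h>0$ if $q>0$, and so that the two chords of~$\tau$ have slopes within~$\eta/4$ of~$\alpha$. By~\eqref{e:law}, for each level~$j$,
\[
|D_r(\mu)-D_r(\mu_0)|\leq2Kj^{\gamma-1}+j^{-1}|H_r(\mu,j)-H_r(\mu_0,j)|\,.
\]
As a function of the box masses, $H_r(\cdot,j)$ is continuous at~$\mu_0$ if $r>0$ or if $\mu_0$ has no gaps. Taking $j$ large and then $k$ large proves the first claim. The boxes that are too heavy contribute at most $b^{nh(\alpha-\eta)}Z_{q+h}$. Those that are too light contribute at most $b^{-nh(\alpha+\eta)}Z_{q-h}$. Since $Z_r=b^{-n\tau_\mu(r)+O(n^\gamma)}$, the second claim follows from the first.
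\end{proof}

Suppose for now that we are given numbers $\bar\alpha$ and~$\bar\tau$ within~$2\eta$ of $\alpha$ and~$\tau(q)$. Compute~$\bar\kappa$ from them by~\eqref{e:kappa}, and set
\[
n=\left\lfloor\frac{\log N}{\bar\kappa+\sqrt\eta}\right\rfloor,\qquad x_\pm=b^{-n(\bar\alpha\mp3\eta)}.
\]
The interval $[x_-,x_+]$ contains the window of Lemma~\ref{l:window}. Since $\bar\kappa=\kappa+O(\eta)$, for small~$\eta$ we have
\begin{equation}
N\geq b^{n(\kappa+\sqrt\eta/2)}.
\label{e:margin}
\end{equation}
The margin~$\sqrt\eta$ absorbs every $O(\eta)$ loss in the exponents below. Write $Z_r=Z_r(\mu,n)$, and let $N_v$ be the number of data points in the box~$v$ of level~$n$.

\paragraph{Orders other than $1,2,3,\dots$}
Let $\chi$ equal one on $[x_-,x_+]$, vanish outside $[x_-/2,2x_+]$, and be linear on the two remaining intervals. Put $g(x)=x^q\chi(x)$ and $\hat Z=\sum_v g(N_v/N)$. Note that $|g'(x)|\leq Cx^{q-1}$. There are three sources of error.
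\begin{itemize}
\item \emph{Trimming.} By Lemma~\ref{l:window}, $\sum_v g(\mu(v))$ differs from~$Z_q$ by a negligible fraction.

\item \emph{Sampling.} Since $\kappa\geq\alpha$, \eqref{e:margin} shows that $Nx_-$ exceeds a positive power of~$N$. The number of boxes is polynomial in~$N$. Chernoff's bound therefore gives two facts about the clean counts, except with negligible probability. Every box with $\mu(v)<x_-/4$ has $N_v/N<x_-/2$, and so contributes nothing. Every other box has $|N_v/N-\mu(v)|\leq(Nx_-)^{-1/3}\mu(v)$. The total error is then at most $C(Nx_-)^{-1/3}Z_q$.

\item \emph{Corruption.} The adversary changes the frequencies~$N_v/N$ by at most~$2N^{-t}$ in total. Also
\[
\sup|g'|\leq Cb^{-n[(q-1)\alpha+O(\eta)]}=CZ_q\,b^{n[c+O(\eta)]}.
\]
Since $t\kappa\geq c$, \eqref{e:margin} makes the change in~$\hat Z/Z_q$ negligible.
\end{itemize}
Hence $\hat H=\log\hat Z/(1-q)$ estimates $H_q(\mu,n)$ with negligible error, except with negligible probability.

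\paragraph{Order one.}
Take $g(x)=-\chi(x)\,x\log x$ and $\hat H=\sum_v g(N_v/N)$. The boxes outside the window have negligible total mass~$s$. They contribute at most $s(nd-\log s)$ to~$H_1$, which is negligible. Since $|g'|\leq Cn$, the sampling error is at most $Cn(Nx_-)^{-1/3}$ and the corruption error is at most~$CnN^{-t}$. The same conclusion follows.

\paragraph{Integer orders $q\geq2$.}
Write $(x)_q=x(x-1)\cdots(x-q+1)$. I use the classical count of coincidences~\cite{Grassberger88,AOST17}, with a cap to limit the adversary:
\[
\hat Z=\sum_v\frac{(\min\{N_v,J\})_q}{(N)_q}\,,\qquad J=\lceil b^{n\eta}\max\{1,Nx_+\}\rceil.
\]
The variance calculation for clean data is well known~\cite{AOST17,OS17}. For any set~$A$ of boxes, $S_A=\sum_{v\in A}(N_v)_q/(N)_q$ has mean $\sum_{v\in A}\mu(v)^q$. Classify pairs of $q$-tuples by the number~$j$ of points they share, and use $Z_{2q-j}\leq Z_q^{2-j/q}$. This gives
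\[
\operatorname{Var}S_A\leq C\sum_{j=1}^qN^{-j}Z_{2q-j}\leq CZ_q^2\sum_{j=1}^q\big(NZ_q^{1/q}\big)^{-j}.
\]
The last sum is negligible because $\kappa\geq\tau(q)/q$.

Let $A$ be the set of boxes of mass at most~$x_+$. Each has clean count above~$J$ with probability at most $(eb^{-n\eta})^J$. So, except with negligible probability, the clean value of~$\hat Z$ lies between~$S_A$ and the corresponding sum over all boxes. By Chebyshev's inequality and Lemma~\ref{l:window}, both are within a negligible fraction of~$Z_q$.

Corruption changes~$\hat Z$ by at most
\[
2N^{1-t}\,\frac{qJ^{q-1}}{(N)_q}\leq Cb^{nO(\eta)}\max\big\{N^{-(q-1+t)},\ N^{-t}b^{-n(q-1)\alpha}\big\}.
\]
Both terms are a negligible fraction of~$Z_q$, because $(q-1+t)\kappa\geq\tau(q)$ and $t\kappa\geq c$. Again put $\hat H=\log\hat Z/(1-q)$.

\paragraph{The data supply $\bar\alpha$ and $\bar\tau$.}
Use the coarse level $j=\lceil\sqrt{\log N}\rceil$, which has $N^{o(1)}$ boxes. Except with negligible probability, every observed frequency at this level is within $N^{-1/3}+N^{-t}$ of the true mass. Discard frequencies below~$N^{-t/4}$. Those retained have negligible relative error. Let $\hat\tau(r)$ be $-1/j$ times the logarithm of the sum of their $r$th powers.

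If $q>0$, the discarded boxes contribute a negligible fraction of $Z_r(\mu,j)$ for $r\in[q,q+h]$. If $q\leq0$, the bound $Z_{q-h}(\mu,j)\leq b^{Cj}$ forces every non-zero mass to be at least~$N^{-o(1)}$, so exactly the empty boxes are discarded. In both cases $\hat\tau(r)=\tau_\mu(r)+O(j^{\gamma-1})$ uniformly on $[q,q+h]$.

Let $\hat\alpha$ be the slope of the chord of~$\hat\tau$ over $[q,q+1/\log j]$. Concavity of~$\tau_\mu$ and Lemma~\ref{l:window} give $|\hat\alpha-\alpha|\leq\eta/2+o(1)$. Round $\hat\alpha$ and~$\hat\tau(q)$ to the nearest multiples of~$\eta$, and call the results $\bar\alpha$ and~$\bar\tau$. This pair is one of at most~25 fixed pairs within~$2\eta$ of the truth. A union bound over those pairs justifies using the same data twice.

\begin{proof}[Proof of~\eqref{e:upper}]
Let $\hat D$ be $\hat H/n$ truncated to $[0,\log N]$, or zero if it is undefined. The exceptional events contribute negligibly to the expected error. By~\eqref{e:law}, uniformly over~$U_k$,
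\[
\E|\hat D-D_q(\mu)|\leq Kn^{\gamma-1}+O(N^{-\beta})
\leq[K+o(1)]\left(\frac{\kappa+2\sqrt\eta}{\log N}\right)^{1-\gamma}.
\]
The sets~$U_k$ are nested and $\eta$ is arbitrary.
\end{proof}

\section{No estimator does better}
\label{s:lower}

I construct two random measures $\mu^\pm$ whose dimensions differ but whose samples agree. Matching the moments of two priors is a standard way to hide a difference at one scale~\cite{LNS99,WY16,AOST17}. Here the difference must persist over all scales while~\eqref{e:law} holds for all orders at once. The solution is to alter a cascade only rarely, and only in boxes whose H\"older exponent is near~$\alpha$.

Call an integer $M\geq0$ \emph{admissible} if $q\notin\{2,3,\dots\}$ or $M\leq q-1$. The two cases of~\eqref{e:kappa} combine as
\[
\kappa=\sup_{M\text{ admissible}}\frac{c+M\alpha}{M+t}\,,
\]
because the ratio is monotone in~$M$. Assume $\kappa>0$, since otherwise there is nothing to prove. Fix $k$, fix $0<\kappa'<\kappa$, and take an admissible~$M$ with
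\begin{equation}
c+M\alpha>(M+t)\kappa'.
\label{e:M}
\end{equation}
Fix $0<K_2<K_*$. Choose $K_1\in(2K_0,K)$ and $\delta>0$ so that
\begin{equation}
(1+\delta)K_2<K\ \text{ if }\gamma>0,\qquad K_1+(1+\delta)K_2<K\ \text{ if }\gamma=0.
\label{e:K}
\end{equation}

\subsection{Replace the multi-fractal by a block cascade}

Take a large $\ell\geq k$, and let $S$ be the set of boxes of level~$\ell$ charged by~$\mu_0$. We may assume $|S|\geq3$: otherwise $\mu_0$ consists of at most two atoms, and $\kappa=0$. Let $p$ be a positive, non-uniform probability vector on~$S$, very close to the masses of~$\mu_0$. Let $\nu$ be the law under which successive blocks of $\ell$~digits are independent with law~$p$.

For $n=i\ell+j$ with $0\leq j<\ell$, additivity of entropy gives
\[
H_r(\nu,n)-nD_r(\nu)=H_r(\nu,j)-(j/\ell)H_r(\nu,\ell).
\]
With $\mu_0$ in place of~$\nu$, the right side has modulus at most~$2K_0j^\gamma$. A small change of a probability vector that keeps its support changes~$H_r$ by an amount that is small uniformly in real~$r$. So for $p$ close enough, $\nu$ meets the coarse-scale condition in the definition of~$U_k$, and
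\begin{equation}
|H_r(\nu,n)-nD_r(\nu)|\leq K_1\min\{n,\ell\}^\gamma\quad\text{for all }n\geq1,\ r\in I.
\label{e:base}
\end{equation}
As $\ell\to\infty$ the concave functions~$\tau_\nu$ converge to~$\tau$ on~$I$, and hence $\tau_\nu'(q)\to\alpha$. Fix $\ell$ so large that~\eqref{e:M} holds for~$\nu$. \emph{For the rest of this section $\tau$, $\alpha$ and~$c$ refer to~$\nu$}, and $\alpha(r)=\tau'(r)$ for all real~$r$.

For a box with $\nu(v)>0$ define its exponent and its tilted mass,
\[
a(v)=-\frac{\log\nu(v)}{|v|}\,,\qquad P_r(v)=\frac{\nu(v)^r}{Z_r(\nu,|v|)}\,.
\]
Under~$P_r$ the blocks are again independent. When $\ell$ divides~$|v|$, the exponent~$a(v)$ is an average of bounded independent variables with mean~$\alpha(r)$. As $p$ is not uniform, $\alpha(r)$ decreases strictly and continuously from $a_{\max}=-\ell^{-1}\log\min p$ to $a_{\min}=-\ell^{-1}\log\max p>0$. Let $2\sigma$ be the distance from~$\alpha$ to the nearer of these two limits.

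\subsection{Alter the weights in a few chosen boxes}

For a probability vector~$w$ on~$S$, write $z_r(w)=\sum_i w_i^r$. Let $F=z_q$ if $q\neq1$, and let $F$ be the Shannon entropy if $q=1$.

\begin{lemma}\label{l:match}
There are finitely supported probability laws $\lambda^\pm$ on such vectors that agree on all polynomials of degree at most~$M$, but give $F$ different means.
\end{lemma}

\begin{proof}
The function~$F$ is not a polynomial of degree at most~$M$ on the closed simplex. Indeed, if $q\notin\{2,3,\dots\}$ then $F(x,1-x,0,\dots)$ is not smooth at $x=0$. If $q\in\{2,3,\dots\}$ then $F(\frac13+2x,\frac13-x,\frac13-x,0,\dots)$ has degree $q>M$, with leading coefficient $2^q+2(-1)^q\neq0$.

Point evaluations span the dual of any finite-dimensional space of functions. Hence some finitely supported signed measure annihilates these polynomials but not~$F$. It annihilates constants, so its positive and negative parts have equal mass. Normalise those parts.
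\end{proof}

Let $w(u)$ denote the mass that $w$ gives to blocks beginning with the word~$u$. Choose $\Lambda\geq1$ so that every ratio $w(u)/p(u)$ arising from~$\lambda^\pm$ lies in $\{0\}\cup[1/\Lambda,\Lambda]$. We may assume
\begin{equation}
\Lambda^{1/\ell}\leq b^{\sigma/2}.
\label{e:sparse}
\end{equation}
To arrange this, lengthen the blocks: replace $p$ by $p\otimes p\otimes\dots\otimes p$ and each~$w$ by $w\otimes p\otimes\dots\otimes p$. This multiplies~$\ell$ by an integer, and it preserves $\nu$, $\Lambda$, $\sigma$, \eqref{e:base} and the conclusion of Lemma~\ref{l:match}.

Define continuous functions $B$ and~$\Delta$ by
\begin{equation}
B(r)\pm\Delta(r)=\frac1{(1-r)\,\ell\ln b}\left(\int\frac{z_r(w)}{z_r(p)}\,d\lambda^\pm(w)-1\right).
\label{e:B}
\end{equation}
At $r=1$ the right side means its limit, which is $1/\ell$ times the mean excess of the Shannon entropy of~$w$ over that of~$p$. By Lemma~\ref{l:match} we may label the two laws so that $\Delta(q)>0$.

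Take a continuous $\phi:\mathbb R\to[0,1]$ with $\phi(\alpha)=1$ that vanishes outside $(\alpha-\eta,\alpha+\eta)$. Here $\eta\leq\sigma$ is so small that
\begin{gather}
\phi(\alpha(r))\,|\Delta(r)|\leq(1+\delta)\Delta(q)\quad\text{for all real }r,
\label{e:phi}\\
c+M\alpha-|M+1-q|\,\eta>(M+t)\kappa'.
\label{e:eta}
\end{gather}

Nothing so far depends on~$N$. Now choose three levels $m<n_*<T$, all multiples of~$\ell$, and a probability~$\theta$:
\[
n_*\sim\frac{\log N}{\kappa'}\,,\qquad m\sim n_*^{(1+\gamma)/2},\qquad
\theta=\frac{K_2\,n_*^{\gamma-1}}{(1-n_*/T)\,\Delta(q)}\,.
\]
The ratio $T/n_*\geq2$ is a fixed integer, large enough that $b^{Ta_{\min}}\geq N^3$. Note that $\theta\to0$, $\theta T=o(m)$ and $m=o(n_*)$.

Call a box~$v$ \emph{active} if $\ell$ divides~$|v|$, $m\leq|v|<T$, $\nu(v)>0$ and $\phi(a(v))>0$. Activity is a deterministic property. Build~$\mu^\pm$ down to level~$T$ by dividing the mass of each box~$v$, at each level divisible by~$\ell$, according to an independent vector~$W_v$:
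\begin{itemize}
\item an inactive box uses $W_v=p$;
\item an active box uses $W_v=p$ with probability $1-\theta\phi(a(v))$;
\item otherwise it draws $W_v$ from $\frac12(\lambda^++\lambda^-)$ if $|v|<n_*$, and from~$\lambda^\pm$ if $|v|\geq n_*$.
\end{itemize}
Extend to all levels by making successive blocks of $T$~digits independent, each with the law just built. Finally, scramble below level~$T$.

For $|v|=n\leq T$, the ratio $\mu^\pm(v)/\nu(v)$ is a product of at most~$n$ independent factors. Each lies in $\{0\}\cup[1/\Lambda,\Lambda]$, and equals one with probability at least $1-\theta$. So, uniformly for $r$ in a bounded set,
\begin{equation}
e^{-C\theta n}\leq\E\big[\big(\mu^\pm(v)/\nu(v)\big)^r\big]\leq e^{C\theta n}.
\label{e:moment}
\end{equation}

\subsection{The altered measures obey the scaling law}

\begin{lemma}\label{l:entropy}
There are numbers $\epsilon_N\to0$ such that, with probability tending to one,
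\begin{equation}
\Big|H_r(\mu^\pm,n)-H_r(\nu,n)-\theta\phi(\alpha(r))\big[nB(r)\pm(n-n_*)_+\Delta(r)\big]\Big|\leq\epsilon_Nn^\gamma
\label{e:entropy}
\end{equation}
for all real~$r$ and all $1\leq n\leq T$.
\end{lemma}

\begin{proof}
Write $\mu=\mu^\pm$. All $o(\cdot)$ terms are as $N\to\infty$, uniformly in $n\leq T$. We have $\theta n=O(n^\gamma)$ and $\theta\min\{n,m\}=o(n^\gamma)$. The function $\phi(\alpha(r))$ has compact support in~$r$, and $\mu=\nu$ up to level~$m$. This settles $n\leq m$. For $n>m$ put
\[
X_n=\frac{Z_r(\mu,n)}{Z_r(\nu,n)}=\sum_{|v|=n}P_r(v)\left(\frac{\mu(v)}{\nu(v)}\right)^r.
\]
Fix an integer $Q\geq2$ such that $Q\sigma/2\geq d+1$, and $\phi(\alpha(r))=0$ for $|r|\geq Q$.

\emph{Large orders, $|r|\geq Q$.} An active box~$u$ of level~$i$ has exponent at least~$\sigma$ away from both $a_{\min}$ and~$a_{\max}$. Comparison with the heaviest or lightest box gives $P_r(u)\leq b^{-|r|\sigma i}$. If the deepest active proper ancestor of~$v$ has level~$i$, then~\eqref{e:sparse} gives $|(\mu(v)/\nu(v))^r-1|\leq b^{|r|\sigma i/2}$. If $v$ has no such ancestor then $\mu(v)=\nu(v)$. Hence, for every realisation,
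\[
|X_n-1|\leq\sum_{i\geq m}b^{(d-|r|\sigma/2)i}\leq2b^{-m}.
\]
As $|1-r|\geq1$, this proves~\eqref{e:entropy} for these orders.

\emph{The mean, for $|r|\leq Q$ and $r\neq1$.} Let $i\in[m,T)$ be a multiple of~$\ell$, and let $1\leq j\leq\ell$. Independence of the vectors~$W_v$ gives
\begin{equation}
\E X_{i+j}=\big[1+\theta\bar\phi_i\,(s_j-1)\big]\,\E X_i\,.
\label{e:rec}
\end{equation}
Here $\bar\phi_i$ is the average of $\phi(a(v))$ over level~$i$, with weights proportional to $\E[\mu(v)^r]$. The number~$s_j$ is the mean of $\sum_{|u|=j}w(u)^r/\sum_{|u|=j}p(u)^r$ under the law used for alterations at level~$i$. It is smooth in~$r$ and equals one at $r=1$, so $s_j-1=O(|1-r|)$.

By~\eqref{e:moment}, the normalised weights are at most $e^{2C\theta i}P_r(v)$. By Hoeffding's inequality, for each $\zeta>0$ they give mass at most $2\exp(2C\theta i-\beta\zeta^2i)$ to the boxes with $|a(v)-\alpha(r)|>\zeta$. Here $\beta>0$ is a constant. Since $\theta\to0$ and $i\geq m\to\infty$, we get $\bar\phi_i=\phi(\alpha(r))+o(1)$ uniformly.

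Take logarithms in~\eqref{e:rec}, divide by $1-r$, and sum over blocks starting from $X_m=1$. Equation~\eqref{e:B} evaluates the complete blocks, and a final incomplete block contributes~$O(\theta)$. Thus
\[
\frac{\log\E X_n}{1-r}=\theta\phi(\alpha(r))\big[nB(r)\pm(n-n_*)_+\Delta(r)\big]+O(\theta m)+o(\theta n).
\]
Both error terms are $o(n^\gamma)$.

\emph{Fluctuations.} Group the boxes by their ancestor of level~$m$, so that $X_n=\sum_{|u|=m}P_r(u)Y_u$ with the~$Y_u$ independent. Jensen's inequality and~\eqref{e:moment} give $\E Y_u^2\leq e^{C\theta T}$. Also $\max_uP_r(u)$ decays exponentially in~$m$, uniformly for $|r|\leq Q$. Since $\theta T=o(m)$, there is $\beta'>0$ with
\[
\operatorname{Var}X_n\leq e^{-3\beta'm}(\E X_n)^2
\]
for large~$N$. Hence $|X_n/\E X_n-1|\leq e^{-\beta'm}$, except with probability at most~$e^{-\beta'm}$.

Take a union bound over $n\leq T$ and over the multiples~$r$ of~$n_*^{-2}$ in $[-Q,Q]$, omitting $r=1$. Division by $1-r$ costs at most a factor~$n_*^2$. This proves~\eqref{e:entropy} on that grid of orders.

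\emph{Between grid points.} Across one grid interval, $H_r(\nu,n)$ varies by $O(n/n_*^2)$. The term containing~$\theta$ varies by $o(\theta n)$, by uniform continuity. Since $H_r(\mu,n)$ is monotone in~$r$, the estimate extends to all of $[-Q,Q]$.
\end{proof}

By the periodic construction, $D_r(\mu^\pm)=H_r(\mu^\pm,T)/T$. The deviation $H_r(\mu^\pm,n)-nD_r(\mu^\pm)$ has period~$T$ in~$n$, so it suffices to check~\eqref{e:law} for $n\leq T$. Subtract $n/T$ times the estimate~\eqref{e:entropy} at level~$T$ from the estimate at level~$n$. The terms in~$B$ cancel, and
\[
\big|(n-n_*)_+-n(1-n_*/T)\big|\leq(1-n_*/T)\min\{n,n_*\}.
\]
With \eqref{e:base} and~\eqref{e:phi}, we obtain for all $r\in I$
\[
|H_r(\mu^\pm,n)-nD_r(\mu^\pm)|\leq K_1\min\{n,\ell\}^\gamma+(1+\delta)K_2\frac{\min\{n,n_*\}}{n_*^{1-\gamma}}+2\epsilon_Nn^\gamma.
\]
The first two terms are at most $K_1n^\gamma$ and $(1+\delta)K_2n^\gamma$ respectively. If $\gamma>0$, the first is $o(n^\gamma)$ for $n>\sqrt{n_*}$, and the second is $o(n^\gamma)$ for $n\leq\sqrt{n_*}$. In every case~\eqref{e:K} makes the total at most~$Kn^\gamma$ for large~$N$.

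Both measures agree with~$\nu$ at level~$k$. Using also~\eqref{e:entropy} with $r=q$ and $n=T$, we conclude that, with probability tending to one,
\begin{equation}
\mu^\pm\in U_k\quad\text{and}\quad
D_q(\mu^\pm)=D_q(\nu)+\theta B(q)\pm[K_2+o(1)]\,n_*^{\gamma-1}.
\label{e:sep}
\end{equation}

\subsection{The data cannot tell them apart}

Draw $\mu^\pm$, and then draw $N$~points from it. Call a box \emph{crowded} if it is active, has level at least~$n_*$, and contains more than~$M$ points. Call a point \emph{marked} if it lies in a crowded box. The adversary moves all marked points to the origin if there are fewer than~$N^{1-t}$ of them, and otherwise does nothing.

An active box of level~$n$ has $|a(v)-\alpha|<\eta$. Write $\nu(v)^{M+1}=\nu(v)^q\,\nu(v)^{M+1-q}$, and note that $\tau(q)+(M+1-q)\alpha=c+M\alpha$. Then
\[
\sum_{v\text{ active},\ |v|=n}\nu(v)^{M+1}\leq b^{-n(c+M\alpha-|M+1-q|\eta)}.
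\]
A box~$v$ marks on average at most $N^{M+1}\E[\mu^\pm(v)^{M+1}]$ points. By \eqref{e:moment} and~\eqref{e:eta}, the expected number of marked points is at most
\[
Te^{C\theta T}N^{M+1}b^{-n_*(c+M\alpha-|M+1-q|\eta)}=o(N^{1-t}).
\]
So, with probability tending to one, the adversary removes them all. When $t=1$ this says that there are none.

Now couple the two samples by revealing their digits one block at a time. Given the first $n$~digits of all points, the vectors~$W_v$ of level~$n$ still have their independent prior laws. If $v$ holds $j$~points, their next blocks are $u_1,\dots,u_j$ with probability
\[
\E\big[W_v(u_1)\cdots W_v(u_j)\big].
\]
Unless $v$ is crowded, this probability is the same for both signs. Either $W_v$ has the same law for both, or $j\leq M$ and Lemma~\ref{l:match} applies. In every such box, give the two samples the same next blocks. A point not yet marked never shares a box with one already marked. By induction, the two samples have the same marked points, and their unmarked points have the same first $T$~digits.

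By~\eqref{e:moment}, the probability that two points share a box of level~$T$ is at most $N^2e^{C\theta T}b^{-Ta_{\min}}$, which tends to zero. Otherwise scrambling makes all later digits independent and uniform, so these too can be taken equal. The two data sets therefore coincide with probability tending to one.

\begin{proof}[Proof of~\eqref{e:lower}]
Extend the coupling to~$\mu^\pm$ by drawing each measure from its conditional law given its sample. With probability tending to one, the data coincide and~\eqref{e:sep} holds for both signs. On this event the two errors of any estimator sum to at least $[2K_2+o(1)]n_*^{\gamma-1}$. Hence
\[
R_{N,k}\geq[K_2+o(1)]\,(\kappa'/\log N)^{1-\gamma}.
\]
Let $K_2\uparrow K_*$ and $\kappa'\uparrow\kappa$.
\end{proof}

\section{The best order depends on the corruption}
\label{s:rank}

In the cases where Theorem~\ref{t:main} is exact, the orders are ranked by~$\kappa$ alone, whatever the values of $K$ and~$\gamma$. The comparison is fair because every order is judged over the same set of measures. Write $\kappa(q)$, $f(q)$ and~$c(q)$ to show the dependence on the order.

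\begin{corollary}
Suppose that $I$ contains $1$ and~$2$, that $\tau$ is differentiable on~$I$, and that $D_2>0$.
\begin{enumerate}
\item For clean data, $\kappa(q)\geq\kappa(2)=D_2/2$ for every~$q$. The inequality is strict for $q\neq2$ if $f(2)>0$, as holds for cascades. Moreover $\kappa(1)=D_1\geq2\kappa(2)$.
\item For every~$t$ we have $\kappa(1)=D_1$, and $\kappa(2)<\kappa(1)$ if and only if $t>c(2)/D_1$.
\item If $\tau$ is strictly concave, the set of orders with $\kappa(q)\leq\kappa(1)$ shrinks to~$\{1\}$ as $t\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The derivative of $\tau(q)/q$ is $f(q)/q^2\geq0$. So for $q\geq2$ we have $\alpha(q)\geq\tau(q)/q\geq\tau(2)/2$. For $q<2$ we have $\alpha(q)\geq\alpha(2)=[\tau(2)+f(2)]/2$. With $D_1\geq D_2$, this proves the first claim. The second follows from $c(1)=0$, $\alpha(1)=D_1$ and $D_2/(1+t)<D_1$. For the third, $c(q)$ is the height at $r=1$ of the tangent to~$\tau$ at~$q$. It therefore increases strictly from zero as $q$ moves away from one. But $\kappa(q)\leq\kappa(1)$ requires $c(q)\leq tD_1$.
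\end{proof}

For example, take the ternary cascade with weights $(\frac14,0,\frac34)$ studied in~\cite{Roberts05}. It has $\tau(q)=q\log_34-\log_3(1+3^q)$. Table~\ref{t:kappa} evaluates~\eqref{e:kappa} for it. The correlation dimension beats the information dimension precisely when $t>c(2)/D_1\approx0.13$.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccccc}
order $q$&$1/2$&$1$&$3/2$&$2$&$5/2$&$3$\\\hline
$t=1$ (clean)&0.63&0.51&0.42&\textbf{0.21}&0.32&0.25\\
$t=1/10$&0.63&0.51&\textbf{0.42}&0.66&1.15&1.57\\
$t=1/50$&1.50&\textbf{0.51}&1.05&3.30&5.74&7.87
\end{tabular}
\caption{the error constant~$\kappa$ for the cascade with weights $(\frac14,0,\frac34)$. The smallest entry in each row, in bold, moves towards $q=1$ as the corruption grows.}
\label{t:kappa}
\end{table}

These results are asymptotic, and they concern independent points from a measure known only to obey a scaling law. A correctly specified parametric model, such as that of~\cite{RC96}, may allow faster convergence. Within these limits the recommendations are as follows.
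\begin{itemize}
\item Report orders $q\leq0$ only when the measure is known to have no gaps and to obey the scaling law at those orders. They are then estimable at the same rate as the others.
\item For clean data, report the correlation dimension. Matching its accuracy from $N$~points with the information dimension takes about $N^{2D_1/D_2}\geq N^2$ points.
\item For heavily corrupted data, report the information dimension. When $\tau$ is strictly concave, it is the only order whose accuracy is the same for every $t>0$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AOST17} J.~Acharya, A.~Orlitsky, A.~T. Suresh and H.~Tyagi. Estimating R\'enyi entropy of discrete distributions. \emph{IEEE Trans. Inform. Theory}, 63:38--56, 2017.

\bibitem{AK26} A.~Adibi and P.~Krysta. Optimal R\'enyi and logarithmic additive functional entropy estimation. arXiv:2610.28999, 2026.

\bibitem{CCP24} A.~Cholaquidis, A.~Cuevas and B.~Pateiro-L\'opez. On consistent estimation of dimension values. arXiv:2412.13898, 2024.

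\bibitem{DK23} I.~Diakonikolas and D.~M. Kane. \emph{Algorithmic High-Dimensional Robust Statistics}. Cambridge University Press, 2023.

\bibitem{ER92} J.-P. Eckmann and D.~Ruelle. Fundamental limitations for estimating dimensions and Lyapunov exponents in dynamical systems. \emph{Physica D}, 56:185--187, 1992.

\bibitem{Grassberger88} P.~Grassberger. Finite sample corrections to entropy and dimension estimates. \emph{Phys. Lett. A}, 128:369--373, 1988.

\bibitem{Halsey86} T.~C. Halsey, M.~H. Jensen, L.~P. Kadanoff, I.~Procaccia and B.~I. Shraiman. Fractal measures and their singularities: the characterization of strange sets. \emph{Phys. Rev. A}, 33:1141--1151, 1986.

\bibitem{HP83} H.~G.~E. Hentschel and I.~Procaccia. The infinite number of generalized dimensions of fractals and strange attractors. \emph{Physica D}, 8:435--444, 1983.

\bibitem{JVHW15} J.~Jiao, K.~Venkat, Y.~Han and T.~Weissman. Minimax estimation of functionals of discrete distributions. \emph{IEEE Trans. Inform. Theory}, 61:2835--2885, 2015.

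\bibitem{KRW19} J.~Kim, A.~Rinaldo and L.~Wasserman. Minimax rates for estimating the dimension of a manifold. \emph{J. Comput. Geom.}, 10:42--95, 2019.

\bibitem{LNS99} O.~Lepski, A.~Nemirovski and V.~Spokoiny. On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields}, 113:221--253, 1999.

\bibitem{OS17} M.~Obremski and M.~Skorski. R\'enyi entropy estimation revisited. In \emph{APPROX/RANDOM}, 2017.

\bibitem{Pesin93} Ya.~B. Pesin. On rigorous mathematical definitions of correlation dimension and generalized spectrum for dimensions. \emph{J. Stat. Phys.}, 71:529--547, 1993.

\bibitem{Roberts05} A.~J. Roberts. Use the information dimension, not the Hausdorff. arXiv:nlin/0512014, 2005.

\bibitem{RC96} A.~J. Roberts and A.~Cronin. Unbiased estimation of multi-fractal dimensions of finite data sets. \emph{Physica A}, 233:867--878, 1996.

\bibitem{SJK26} J.~Seo, W.~Jeong and J.~Kim. Minimax rate for diffusion-guided local intrinsic dimension estimation based on Fokker--Planck equation. arXiv:2609.04822, 2026.

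\bibitem{Smith88} L.~A. Smith. Intrinsic limits on dimension calculations. \emph{Phys. Lett. A}, 133:283--288, 1988.

\bibitem{Theiler88} J.~Theiler. Lacunarity in a best estimator of fractal dimension. \emph{Phys. Lett. A}, 133:195--200, 1988.

\bibitem{Theiler90} J.~Theiler. Statistical precision of dimension estimators. \emph{Phys. Rev. A}, 41:3038--3051, 1990.

\bibitem{Wang26} Q.~Wang. Settling the sample complexity of R\'enyi entropy estimation. arXiv:2610.10389, 2026.

\bibitem{WY16} Y.~Wu and P.~Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. \emph{IEEE Trans. Inform. Theory}, 62:3702--3720, 2016.

\end{thebibliography}

\end{document}
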